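\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\K{\mathcal K}
\newcommand\tn{\otimes}
\newcommand\sem[1]{[\![#1]\!]}
\newcommand\Net{\mathrm{Net}}
\newcommand\inj{\mathrm{in}}
\newcommand\pr{\mathrm{pr}}

\title{Full Completeness from a Single Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the arrows that exist uniformly in a model of multiplicative linear logic, at types
without units. For a broad class of linear models, we find that one formula decides the matter.
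If there is no non-zero uniform arrow $1\to A\tn A^*$, then every dinatural transformation of
unit-free type is a linear combination of proof nets with MIX. Moreover, for a formula $F$
provable without MIX, the end $\int_X F(X)$ is the coproduct of one copy of the unit for each
proof net of $F$.

The main step holds in every star-autonomous category with finite products and a zero object:
that coproduct is a retract of a single instance of $F$. The retraction is a message-passing
protocol, written with the additive connectives, which reads off the whole of a net.

The theorem applies to coherence spaces, probabilistic coherence spaces, finiteness spaces, cones,
normed spaces and operator spaces. At types provable without MIX, the uniform contractions of
normed spaces are exactly the absolutely convex combinations of proofs, and the uniform complete
contractions of operator spaces are exactly the coherently controlled superpositions of proofs.
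\end{abstract}

\section{Introduction}
\subsection{Uniform arrows}
Houston \cite{Hou} asked what a model of the unit-free fragment of multiplicative linear logic
(MLL) ought to be, and answered with the notion of semi star-autonomous category. Proof nets form
the free such category \cite{HS}. Their equality is easy to decide, whereas proof equivalence with
units is PSPACE-complete \cite{HH}. Here we take up the question that comes next: how do the models
that one actually meets compare with the free one?

A proof of a formula $F$ gives an arrow $1\to F(X)$ for each interpretation $X$ of the variables,
and these arrows are dinatural in $X$. We shall call any dinatural family \emph{uniform}. A model
is fully complete if it has no uniform families beyond those that the proofs account for. The
obvious way to fail is to be compact closed. The formula $x\tn x^\perp$ has no proof, yet every
finite-dimensional vector space has a coevaluation $1\to A\tn A^*$.

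We shall show that, for the \emph{linear models} of Definition~\ref{def-model}, this is the only
way to fail. If the only uniform family $1\to A\tn A^*$ is zero, then every uniform family of
unit-free type is a linear combination of proofs of MLL+MIX. Furthermore
\begin{equation}\label{eq-end}
  \int_X F(X)\;\cong\;\bigoplus_{\pi\in\Net(F)}1
\end{equation}
for every MLL-provable $F$, where $\Net(F)$ is its set of proof nets and $\bigoplus$ is the
coproduct of the model. This is Theorem~\ref{thm-main}. Formula~\eqref{eq-end} says exactly which
linear combinations occur. The unit ball of the right-hand side consists of single proofs and zero
for coherence spaces, of subprobability distributions for probabilistic coherence spaces, and is
the ball of $\ell_1$ for normed spaces.

\subsection{The approach via coordinates}
It is tempting to prove all this by applying a uniform family to basis vectors. That does extract
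one coefficient for each linking, and we shall begin in this way. But it examines the coefficients
one at a time, and so cannot tell $\ell_1$ from $\ell_\infty$.

Nor is there any formal reason for different proofs to be as far apart as \eqref{eq-end} claims.
Consider the six proofs with MIX of
\[
  x^\perp\parr x^\perp\parr x^\perp\parr x\parr x\parr x ,
\]
interpreted in a normed space. The norm of their alternating sum is the supremum of
$|\det(\varphi_i(a_j))|$ over vectors $a_j$ and functionals $\varphi_i$ in the unit balls. By
Hadamard's inequality this is at most $3^{3/2}$, which is less than $6$. So the analogue of
\eqref{eq-end} fails for proofs with MIX, and any argument for \eqref{eq-end} has to use the
\emph{connectedness} of proof nets.

\subsection{Passing messages}
A switching divides the literals of $F$ into blocks, and a proof net joins the blocks into a tree.
Think of the blocks as processors and the axiom links as wires. Since the network is connected, the
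processors can discover the whole of it by repeatedly telling their neighbours what they know. The
additive connectives can express this protocol: one writes a message by projecting from a product,
and reads one by case analysis on a coproduct. The result is a single arrow that sends each net to
its own summand of $\bigoplus_\pi 1$.

Section~\ref{s-nets} contains the definitions. Sections~\ref{s-coeff} and~\ref{s-cycles} define the
coefficients of a uniform family, and show that those of incorrect linkings vanish.
Section~\ref{s-messages}, which is independent of those two, constructs the protocol. We put the
pieces together in Section~\ref{s-main}, and turn to particular models in Section~\ref{s-examples}.

\subsection{Prerequisites}
We assume familiarity with star-autonomous categories, with the interpretation of MLL in them, and
with dinatural transformations. The facts about proof nets that we use are listed in
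Section~\ref{s-nets}. Only Section~\ref{s-os} needs anything about operator spaces.

\subsection{Other approaches}
Full completeness theorems go back to Abramsky and Jagadeesan \cite{AJ}, and have usually been
proved for one model at a time. Those of Loader \cite{Loa} for totality spaces, Blute and Scott
\cite{BS} for linearly topologised vector spaces, and Tan \cite{Tan} for coherence spaces are the
ancestors of ours. We recover Tan's theorem, and the description of uniform families given by Blute
and Scott, in Proposition~\ref{prop-examples}. Recent results concern Chu spaces \cite{DHPP} and
profunctors \cite{TAH}; these are not instances of our theorem.

The closest work is that of Schalk and Steele \cite{SS}. They expand dinatural transformations over
a compact closed category with biproducts as combinations of linkings, and show that double glueing
such a category produces fully complete models. Lemma~\ref{lemma-coeff} is a version of their
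expansion. The idea of refuting a cycle by a suitable choice of objects is also old: see Retor\'e
\cite{Ret}. Matsuoka \cite{Mat} separates \emph{pairs} of intuitionistic nets by a B\"ohm theorem.
The protocol of Section~\ref{s-messages} is the standard flooding algorithm of distributed
computing \cite{Lyn}.

What is new, to our knowledge, is the criterion for full completeness, which does not depend on how
the model was constructed; the retraction, which separates all the nets at once; and the resulting
formula~\eqref{eq-end}, with its consequences for normed spaces and operator spaces.

\section{Nets and models}\label{s-nets}
\subsection{Linkings}
A \emph{formula} is built from literals $x$, $x^\perp$ using $\tn$ and $\parr$. We identify a
sequent with the par of its formulas. Fix a formula $F$. Let $L=L^-\sqcup L^+$ be its set of
literal occurrences, divided into the negated and the unnegated ones, and let $v(\ell)$ be the
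variable of $\ell$. Let $p$ be the number of occurrences of $\parr$ in $F$.

\begin{definition}
A \emph{linking} is a bijection $\pi:L^-\to L^+$ that respects variables. We identify it with its
set of \emph{links} $(\ell,\pi\ell)$.

A \emph{switching} $S$ deletes, from the tree of $F$, one of the two edges joining each $\parr$ to
its arguments. This leaves $p+1$ components, and the set of literals in a component is a
\emph{block}. Let $H(\pi,S)$ be the graph whose vertices are the blocks and whose edges are the
links; it may have loops and parallel edges. We call $\pi$ a \emph{MIX-net} if $H(\pi,S)$ is a
forest for every $S$, and a \emph{net} if it is a tree for every $S$.
\end{definition}

The graph $H(\pi,S)$ is the usual switching graph with some subtrees contracted. So the nets are
the linkings of cut-free proofs in MLL \cite{DR}, and the MIX-nets are those of cut-free proofs in
MLL+MIX \cite{FR}.

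The \emph{defect} of $F$ is $p-|L^-|$. If $\pi$ is a MIX-net, then $H(\pi,S)$ has $1+p-|L^-|$
components. Hence an MLL-provable formula has defect zero, and in a formula of defect zero every
MIX-net is a net.

\subsection{Structural arrows}
Let $\C$ be star-autonomous, with tensor unit $1$ and dualising object $\bot$. We call $\C$
\emph{isomix} if $\bot=1$. There is then a natural \emph{mix arrow} $A\tn B\to A\parr B$ \cite{CS}.

By placing an object at each literal, we regard $F$ as a functor $\C^L\to\C$. A \emph{valuation}
$X$ assigns an object to each variable. We write $F(X,Y)$ for the result of placing $X_{v(\ell)}^*$
at each negative literal $\ell$ and $Y_{v(m)}$ at each positive literal $m$, and $F(X)$ for
$F(X,X)$.

\begin{definition}
A \emph{uniform family} with source $Z$ consists of arrows $\theta_X:Z\to F(X)$ such that
\[
  F(X,f)\,\theta_X=F(f,Y)\,\theta_Y
\]
for every arrow of valuations $f:X\to Y$. An object representing the uniform families is an
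\emph{end} $\int_XF(X)$.
\end{definition}

We need three standard facts.
\begin{enumerate}
\item[(S1)] Let $\pi$ be a net, or a MIX-net if $\C$ is isomix, and choose a proof with that
linking. Assign an object $A_\ell$ to each link $(\ell,m)$, placing $A_\ell^*$ at $\ell$ and
$A_\ell$ at $m$. The proof denotes an arrow $\sem\pi_A$ from $1$ to the resulting instance of $F$,
and this is dinatural in each link separately \cite{Blu}. That is, for $f:A_\ell'\to A_\ell$,
applying $f^*$ at $\ell$ to $\sem\pi_A$ has the same result as applying $f$ at $m$ to
$\sem\pi_{A'}$. In particular $\sem\pi$ is a uniform family with source $1$.

\item[(S2)] Each switching gives a natural transformation
\[
  w_S:\ F(A_\ell)_{\ell\in L}\longrightarrow
  \mathop{\parr}_{\text{blocks }b}\ \bigotimes_{\ell\in b}A_\ell .
\]
It is defined by induction on $F$. At a $\parr$ one needs only associativity and symmetry. At a
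$\tn$ one also uses the linear distributivity
$(P\parr P')\tn(Q\parr Q')\to(P\tn Q)\parr P'\parr Q'$, where $P$ and $Q$ are the two blocks that
are being joined.

\item[(S3)] An arrow $1\to1$ built from the star-autonomous structure alone is the identity. This
follows from cut elimination, since there is just one cut-free proof of $\vdash\bot,1$ up to
expansion of the axiom; see \cite{BCST}. If $\C$ is isomix, then the functor from the terminal
category that picks out $1$ preserves the star-autonomous structure. We may then identify $1^*$,
$1\tn1$ and $1\parr1$ with $1$, and the mix arrow, $w_S$ and $\sem\pi$ all become identities when
every object is $1$.
\end{enumerate}

\subsection{Linear models}
We write $\with$ for products and $\oplus$ for coproducts. A star-autonomous category that has
either has both. A \emph{point} of $A$ is an arrow $1\to A$, and a \emph{copoint} is an arrow
$A\to1$.

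\begin{definition}\label{def-model}
A \emph{linear model} is an isomix category $\C$ with finite products and a zero object, together
with a faithful functor to an isomix category $\D$ with finite biproducts. The functor must
preserve the star-autonomous structure and finite products, and we require that:
\begin{enumerate}
\item[(L1)] for each object $A$ of $\C$, the points of $A$ in $\C$ are jointly epic in $\D$;
\item[(L2)] the mix arrows of $\D$ are monic.
\end{enumerate}
The model is \emph{degenerate} if there is a non-zero uniform family $1\to A\tn A^*$ in $\C$.
\end{definition}

We shall suppress the functor, and treat the arrows of $\C$ as special arrows of $\D$. All sums are
formed in $\D$, and a sum of arrows of $\C$ need not belong to $\C$. The reader may like to keep in
mind the contractions of finite-dimensional normed spaces, sitting inside all linear maps.
Condition (L2) is automatic when $\D$ is compact closed, as it is in that example.

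Since $\C$ has zero arrows, each coproduct in $\C$ has projections $\pr_i$ as well as injections
$\inj_i$, and in $\D$ we have $\sum_i\inj_i\pr_i=\mathrm{id}$. The functors $\tn$ and $\parr$ of
$\D$ preserve biproducts in each argument, so $F$ is additive in each literal.

\section{Coefficients}\label{s-coeff}
In this section and the next, $\C$ is a linear model.

\begin{definition}
A \emph{probe} of $F(A_\ell)_{\ell\in L}$ is an arrow
\[
  F(\tau_\ell)_{\ell\in L}:\ F(A_\ell)_{\ell\in L}\longrightarrow F(1,\dots,1)=1,
\]
where each $\tau_\ell$ is a copoint of $A_\ell$ in $\C$.
\end{definition}

\begin{lemma}\label{lemma-probe}
The probes are jointly monic in $\D$.
\end{lemma}
\begin{proof}
We use induction on $F$. For a literal, this is the dual of (L1). Suppose that
$\{\varphi:A\to1\}$ and $\{\psi:B\to1\}$ are jointly monic families. The functors $-\parr B$ and
$1\parr-$ are right adjoints, so they preserve jointly monic families, and hence
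$\{\varphi\parr\psi\}$ is jointly monic. By naturality, $\varphi\tn\psi$ is the mix arrow followed
by $\varphi\parr\psi$. So $\{\varphi\tn\psi\}$ is jointly monic too, by (L2).
\end{proof}

A probe of $F(X)$ is given by a point $a_\ell$ of $X_{v(\ell)}$ for each $\ell\in L^-$, and a
copoint $\varphi_m$ of $X_{v(m)}$ for each $m\in L^+$. We write
$\langle\theta_X\mid a,\varphi\rangle:Z\to1$ for its composite with $\theta_X$. By (S1) and (S3),
\begin{equation}\label{eq-netvalue}
  \langle\sem\pi_X\mid a,\varphi\rangle=\prod_{\ell\in L^-}\varphi_{\pi\ell}\,a_\ell
\end{equation}
for every MIX-net $\pi$. The right-hand side makes sense for any linking.

\begin{lemma}\label{lemma-coeff}
For each uniform family $\theta$ with source $Z$ there are unique arrows $c_\pi:Z\to1$ in $\C$,
indexed by the linkings of $F$, such that for every valuation and every probe
\begin{equation}\label{eq-coeff}
  \langle\theta_X\mid a,\varphi\rangle
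  =\sum_\pi\Bigl(\prod_{\ell\in L^-}\varphi_{\pi\ell}\,a_\ell\Bigr)c_\pi .
\end{equation}
\end{lemma}
\begin{proof}
Let $E$ be the valuation in which $E_x$ is a coproduct of copies of $1$, one for each negative
occurrence $\ell$ of $x$. Write $e_\ell$ and $e^\ell$ for the injections and projections. Given a
probe $(a,\varphi)$, let $f:E\to X$ be the arrow with $fe_\ell=a_\ell$. Uniformity gives
$\langle\theta_X\mid a,\varphi\rangle=\langle\theta_E\mid e,\varphi f\rangle$. In $\D$ we have
$\varphi_mf=\sum_\ell(\varphi_ma_\ell)\,e^\ell$, so additivity gives
\[
  \langle\theta_X\mid a,\varphi\rangle=\sum_j\Bigl(\prod_{m\in L^+}\varphi_m\,a_{j(m)}\Bigr)t_j,
  \qquad t_j=\langle\theta_E\mid e,(e^{j(m)})_m\rangle .
\]
Here $j$ ranges over the functions $L^+\to L^-$ that respect variables.

Suppose that $j$ misses some $\ell$. Let $q:E\to E$ be zero on the summand $\ell$ and the identity
on the others. Then $e^{j(m)}q=e^{j(m)}$ for every $m$, so uniformity gives
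$t_j=\langle\theta_E\mid qe,(e^{j(m)})_m\rangle$. This is zero, because $qe_\ell=0$. Thus only
surjections contribute to the sum.

The dual argument uses a product of copies of $1$ indexed by $L^+$. It shows that every probe
vanishes on $\theta$ unless there is also a surjection $L^-\to L^+$ that respects variables. So if
some variable has unequal numbers of positive and negative occurrences, then both sides of
\eqref{eq-coeff} are zero. Otherwise the surjections $j$ are just the inverses of the linkings, and
we take $c_\pi=t_{\pi^{-1}}$. For uniqueness, apply \eqref{eq-coeff} to the probe that defines
$t_{\pi^{-1}}$.
\end{proof}

We call the $c_\pi$ the \emph{coefficients} of $\theta$. By Lemma~\ref{lemma-probe} they determine
$\theta$.

\begin{remark}
A uniform family $\eta_A:1\to A\tn A^*$ has a single coefficient $c$, and its probe values are
$c\cdot\varphi a$. If $c$ is invertible, we may rescale so that $c=1$. Testing against points and
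copoints then shows that $\eta$ and evaluation satisfy the triangle identities, so $\C$ is compact
closed. Conversely, the coevaluations of a compact closed category are uniform. Thus a non-trivial
linear model whose non-zero scalars are invertible is degenerate just when it is compact closed.
\end{remark}

\section{Cycles}\label{s-cycles}
\begin{propn}\label{prop-cycles}
Suppose that $\C$ is not degenerate, and let $\theta$ be a uniform family. Then $c_\pi=0$ unless
$\pi$ is a MIX-net.
\end{propn}
\begin{proof}
For each point $z$ of $Z$, the family $\theta z$ has coefficients $c_\pi z$. So by (L1) we may
assume that $Z=1$. Suppose that $H(\pi,S)$ has a cycle, and write $c=c_\pi$. We shall construct a
uniform family $1\to A\tn A^*$ whose coefficient is $c$.

Fix an object $A$. By a \emph{loop of length $n$} we mean a point, in $\C$, of the par of $n$
copies of $A\tn A^*$ with the following property. If the $i$th copy is probed by
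$\varphi_i\tn a_i^*$, then the value is
\[
  c\prod_{i\in\mathbb Z/n}\varphi_{i+1}\,a_i .
\]

First we show that there is a loop. Choose a cycle in $H(\pi,S)$ with distinct blocks
$b_1,\dots,b_n$ and distinct links, where $n\geq1$ and the $i$th link joins a literal $t_i\in b_i$
to a literal $h_{i+1}\in b_{i+1}$. Assign an object $Y_\ell$ to each link as follows. A link off
the cycle is given $1$. The $i$th link of the cycle is given $A$ if $h_{i+1}$ is positive, and
$A^*$ if it is negative. Up to double duality, this places $A$ at each $h_i$, places $A^*$ at each
$t_i$, and places $1$ everywhere else.

Let $X_x$ be the coproduct of the $Y_\ell$ with $v(\ell)=x$. Compose $\theta_X$ with the arrow that
applies $\inj_\ell^*$ at $\ell$ and $\pr_\ell$ at $\pi\ell$, for every $\ell\in L^-$. When the
result is probed, each term of \eqref{eq-coeff} other than that of $\pi$ contains a factor
$\pr_{\ell'}\inj_\ell$ with $\ell\neq\ell'$, and so vanishes. Now compose with $w_S$ and discard
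the factors $1$. By the naturality of $w_S$ and (S3), we have a loop of length $n$.

Next we shorten the loop. Suppose that $n>1$, and probe just the first $n-1$ copies. This leaves a
point of $A\tn A^*$ whose value on $\varphi_n\tn a_n^*$ is
\[
  s\,(\varphi_na_{n-1})(\varphi_1a_n),\qquad\text{where}\quad
  s=c\prod_{i=1}^{n-2}\varphi_{i+1}a_i .
\]
By Lemma~\ref{lemma-probe}, that point is $s\cdot(a_{n-1}\tn\varphi_1^*)$. The evaluation
$A\tn A^*\to1$ sends it to $s\cdot\varphi_1a_{n-1}$. Therefore applying evaluation to the last copy
turns a loop of length $n$ into a loop of length $n-1$.

So for each $A$ there is a loop $\eta_A:1\to A\tn A^*$ of length one. For $f:A\to B$, both sides of
the uniformity equation for $\eta$ have probe values $c\cdot\varphi fa$. Hence $\eta$ is uniform,
by Lemma~\ref{lemma-probe}. Since $\C$ is not degenerate, $c=\eta_1=0$.
\end{proof}

\section{Reading a net}\label{s-messages}
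In this section we assume only that $\C$ is star-autonomous with finite products. Fix a formula $F$
that has a linking, a switching $S$, and a block $\rho$, which we call the \emph{root}.

\subsection{The protocol}
Let $\K$ be the set of all subsets of $L^-\times L^+$. An element of $\K$ records the links that a
block knows about. A \emph{message} consists of the name of a literal together with such a record,
so the sets of messages are
\[
  M^-=L^-\times\K,\qquad M^+=L^+\times\K .
\]
Given an object $G_0$, define
\[
  G_{t+1}=\bigoplus_{M^-}\ \mathop{\with}_{M^+}\ G_t,
  \qquad\text{so that}\qquad
  G_{t+1}^*\cong\mathop{\with}_{M^-}\ \bigoplus_{M^+}\ G_t^* .
\]
For a block $b$, let $G_t[b]$ be the tensor product that has a factor $G_t$ for each positive
literal of $b$, and a factor $G_t^*$ for each negative one.

To define an arrow out of a tensor product, we may do either of two things. If a factor is a
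product, we may \emph{write} an index $i$ there, by applying the $i$th projection to that factor.
If a factor is a coproduct, we may \emph{read} an index there. This means that we use the fact that
$\tn$ preserves coproducts, and define the rest of the arrow separately for each index.

Suppose that we are given objects $O_b$ and \emph{final arrows} $d_b^{0,K}:G_0[b]\to O_b$, for
every block $b$ and every $K\in\K$. Define $d_b^{t+1,K}:G_{t+1}[b]\to O_b$ recursively, as follows.
\begin{enumerate}
\item At each negative literal $\ell\in b$, write $(\ell,K)$.
\item At each positive literal $m\in b$, read a message $(\ell,K')$, and replace $K$ by
$K\cup K'\cup\{(\ell,m)\}$.
\item At each positive literal $m\in b$, write $(m,K)$.
\item At each negative literal $\ell\in b$, read a message $(m,K')$, and replace $K$ by
$K\cup K'\cup\{(\ell,m)\}$.
\item What remains is $G_t[b]$. Apply $d_b^{t,K}$, for the current value of $K$.
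\end{enumerate}
Notice that none of this depends on a linking. Put $G=G_{p+1}$, let $F(G)$ be the instance of $F$
in which every variable has the value $G$, and define
\[
  r=\Bigl(\mathop{\parr}_b\ d_b^{\,p+1,\emptyset}\Bigr)\circ w_S:\
  F(G)\longrightarrow\mathop{\parr}_b\,O_b .
\]
For a linking $\pi$, let $K_b(\pi)\in\K$ be the set of links in the component of $H(\pi,S)$ that
contains $b$.

\begin{lemma}\label{lemma-flood}
Let $\pi$ be a net, or a MIX-net if $\C$ is isomix. Then
\[
  r\circ\sem\pi_G=\Bigl(\mathop{\parr}_b\ d_b^{\,0,K_b(\pi)}\Bigr)\circ w_S\circ\sem\pi_{G_0}.
\]
\end{lemma}
\begin{proof}
Write $u_A=w_S\circ\sem\pi_A$, where every link is given the object $A$. By (S1) and the naturality
of $w_S$, an arrow applied at one end of a link may be moved to the other end, where it appears as
its dual.

Consider the composite $\bigl(\parr_b\,d_b^{t+1,K_b}\bigr)\circ u_{G_{t+1}}$, for any family
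$(K_b)$, and put $P=\with_{M^+}G_t$. In step~1, the negative end of each link receives the dual of
an injection $P\to G_{t+1}$. Move all these arrows across their links. The composite now begins
with $u_P$, followed by an injection at each positive literal. An injection followed by a case
analysis selects the corresponding case. So in step~2 each positive literal reads precisely the
message that was written at the other end of its link.

In step~3, the positive end of each link then receives a definite projection $P\to G_t$. Move these
arrows across too. The composite now begins with $u_{G_t}$, followed by an injection
$G_t^*\to P^*$ at each negative literal, and this selects the case in step~4. We have shown that
\[
  \Bigl(\mathop{\parr}_b\ d_b^{t+1,K_b}\Bigr)\circ u_{G_{t+1}}
  =\Bigl(\mathop{\parr}_b\ d_b^{t,K_b'}\Bigr)\circ u_{G_t},
\]
where $(K_b')$ is obtained from $(K_b)$ by one round of exchanging messages along the links of
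$\pi$.

Start with every $K_b$ empty. Only links in $K_b(\pi)$ are ever added to $K_b$. After one round,
$K_b$ contains all the links that meet $b$. In each later round it acquires everything that the
neighbours of $b$ knew at the start of that round. There are only $p+1$ blocks, so after $p+1$
rounds $K_b=K_b(\pi)$.
\end{proof}

\subsection{The isomix case}
\begin{propn}\label{prop-isomix}
If $\C$ is isomix, there are an object $G$ and an arrow $r:F(G)\to\bigoplus_{K\in\K}1$ such that
$r\circ\sem\pi_G=\inj_{K_\rho(\pi)}$ for every MIX-net $\pi$.
\end{propn}
\begin{proof}
Take $G_0=1$. For the root, let $O_\rho=\bigoplus_\K1$ and $d_\rho^{0,K}=\inj_K$. For any other
block, let $O_b=1$ and let $d_b^{0,K}$ be the identity. Now apply Lemma~\ref{lemma-flood}, noting
that $w_S\circ\sem\pi_1$ is the identity by (S3).
\end{proof}

\subsection{Doing without MIX}
When $\bot$ is not the unit, the blocks cannot all simply stop. But by the end of the protocol they
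all know the tree, so they can agree to orient it towards the root.

\begin{thm}\label{thm-retract}
Let $\C$ be any star-autonomous category with finite products and a zero object, and let $F$ be a
formula. There is an object $G$ for which the arrow
\[
  [\,\sem\pi_G\,]_\pi:\ \bigoplus_{\pi\in\Net(F)}1\longrightarrow F(G)
\]
has a retraction.
\end{thm}
\begin{proof}
If there are no nets, the zero arrow will do. Otherwise take $G_0=1\oplus\bot$. Let
$O_\rho=\bigoplus_{\Net(F)}1$, and let $O_b=\bot$ for $b\neq\rho$, so that $\parr_bO_b\cong O_\rho$.
If $K$ is not a net, let $d_b^{0,K}$ be zero.

Suppose that $K$ is a net, so that $H(K,S)$ is a tree. Assign to each link the summand $1$ of $G_0$
if its positive end is nearer to the root, and the summand $\bot$ if its negative end is nearer. In
either case the nearer end is interpreted by $1$ and the further end by $\bot$. The arrow
$d_b^{0,K}$ writes the assigned summand at each negative literal of $b$, and reads a summand at
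each positive literal. If anything that it reads differs from the assignment, it continues with the
zero arrow. Otherwise there are two possibilities.
\begin{itemize}
\item If $b\neq\rho$, what remains is a tensor product of one $\bot$ and some copies of $1$. Apply
the unit isomorphism to $\bot$.
\item If $b=\rho$, what remains is a tensor product of copies of $1$. Apply the unit isomorphism to
$1$, followed by $\inj_K$.
\end{itemize}

Now let $\pi$ be a net. Then $K_b(\pi)=\pi$ for every $b$, so in Lemma~\ref{lemma-flood} all the
blocks use the same assignment. Moving the projections across the links once more, we find that
every block reads what it expects. Hence $r\circ\sem\pi_G$ is a structural arrow $1\to1$ followed
by $\inj_\pi$. By (S3), it is $\inj_\pi$.
\end{proof}

\begin{corollary}
A star-autonomous category with finite products and a zero object distinguishes every two nets of a
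formula, unless all its objects are zero.
\end{corollary}
\begin{proof}
If two different injections into $\bigoplus1$ are equal, then the identity of $1$ is zero.
\end{proof}

\section{Full completeness from a single formula}\label{s-main}
We can now answer the question with which we began.

\begin{thm}\label{thm-main}
For a linear model $\C$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The only uniform family $1\to A\tn A^*$ is zero.
\item[\textup{(ii)}] For every formula $F$, every uniform family $\theta_X:Z\to F(X)$ has the form
\[
  \theta_X=\sum_{\text{MIX-nets }\pi}\sem\pi_X\,c_\pi
\]
for unique arrows $c_\pi:Z\to1$ of $\C$.
\item[\textup{(iii)}] For every formula $F$ of defect zero, the denotations of the nets exhibit
$\bigoplus_{\pi\in\Net(F)}1$ as the end $\int_XF(X)$ in $\C$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i), and let $c_\pi$ be the coefficients of $\theta$. By Proposition~\ref{prop-cycles}, they
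vanish except at MIX-nets. So by \eqref{eq-netvalue} and \eqref{eq-coeff}, the two sides of the
equation in (ii) agree on every probe. They are equal by Lemma~\ref{lemma-probe}, and the $c_\pi$
are unique by Lemma~\ref{lemma-coeff}.

Assume (ii), and let $F$ have defect zero, so that its MIX-nets are nets. Write
$k_X=[\,\sem\pi_X\,]_\pi$, which is a uniform family with source $\bigoplus_\pi1$. Take $G$ and the
retraction $r$ of $k_G$ from Theorem~\ref{thm-retract}. Given a uniform family $\theta$, put
\[
  c=r\,\theta_G:\ Z\longrightarrow\bigoplus_\pi1 .
\]
This is an arrow \emph{of $\C$}. Calculating in $\D$, we have
\[
  c=\sum_\pi r\,\sem\pi_G\,c_\pi=\sum_\pi\inj_\pi c_\pi,
  \qquad\text{so}\qquad
  k_Xc=\sum_\pi\sem\pi_X\,c_\pi=\theta_X
\]
for every $X$. By faithfulness, $k_Xc=\theta_X$ in $\C$. The factorisation is unique because $k_G$
is monic. This proves (iii).

Finally assume (iii). The formula $(x\tn x^\perp)\parr(y\parr y^\perp)$ has defect zero and no
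nets, so its only uniform families are zero. Given a uniform family $\eta_A:1\to A\tn A^*$, its par
with the axiom on $y$ is a uniform family for this formula, with the same coefficient as $\eta$.
Hence $\eta=0$.
\end{proof}

Dinatural transformations do not compose in general, but here they do.

\begin{corollary}
In a non-degenerate linear model, the dinatural transformations between the interpretations of
unit-free formulas are closed under composition.
\end{corollary}
\begin{proof}
A dinatural transformation $F\to F'$ is a uniform family for $F^\perp\parr F'$ with source $1$. By
(ii), the composite of two is a linear combination of composites of MIX-nets. Each of these denotes
a proof, by cut elimination, and so is dinatural. The dinaturality equation is linear, so it holds
for the combination in $\D$, and hence in $\C$.
\end{proof}

For formulas of positive defect, the protocol still gives a constraint on the coefficients.

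\begin{corollary}\label{cor-mix}
Let $\theta$ be a uniform family in a non-degenerate linear model. For every switching and every
block $\rho$, the arrow
\[
  \sum_{\text{MIX-nets }\pi}\inj_{K_\rho(\pi)}\,c_\pi:\ Z\longrightarrow\bigoplus_\K1
\]
belongs to $\C$.
\end{corollary}
\begin{proof}
If $F$ has no linking, the arrow is zero. Otherwise it is $r\theta_G$, for the $r$ of
Proposition~\ref{prop-isomix}.
\end{proof}

\begin{remark}
We should be clear about the limits of the theorem. For positive defect it says which linkings
occur, but it does not in general say which families of coefficients occur. We determine them below
in several models, though not for normed spaces or operator spaces. Also, the additives are used
only in the proof, and cannot be allowed in $F$. Coherence spaces form a non-degenerate linear
model, and they are known not to be fully complete for the additives \cite{AM}.
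\end{remark}

\section{Examples}\label{s-examples}
Each of the following is a linear model. The first six have a compact closed $\D$, so that (L2) is
automatic.
\begin{itemize}
\item Coherence spaces \cite{Gir} and hypercoherences \cite{Ehr93}, with $\D$ the category of
relations.
\item Probabilistic coherence spaces \cite{DE}, with $\D$ the category of countable matrices over
$[0,\infty]$.
\item Closed, pointed, generating cones in finite-dimensional real vector spaces, with positive
maps. Here $\tn$ and $\parr$ are the minimal and maximal tensor products.
\item Finite-dimensional normed spaces with contractions, and finite-dimensional operator spaces
with complete contractions. Here $\tn$ and $\parr$ are the projective and injective tensor
products. For these and for cones, $\D$ is the category of finite-dimensional vector spaces.
\item Finiteness spaces over a field \cite{Ehr05}, with $\D=\C$. The mix arrow is the identity on
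webs.
\item Pairs of vector spaces with a non-degenerate pairing \cite{Barr}, with $\D=\C$. The mix arrow
includes the algebraic tensor product in a space of bilinear forms.
\end{itemize}
In every case (L1) holds, because an arrow is a matrix or a linear map, and the points include a
non-zero multiple of each vector in some basis.

\begin{lemma}
None of these models is degenerate.
\end{lemma}
\begin{proof}
Suppose that $c$ times the identity is a point of $A\tn A^*$ for every $A$, where $c\neq0$.

Taking $A=\bigoplus_n1$ gives $A\tn A^*\cong\bigoplus_n\with_n1$. The diagonal meets every summand,
so for $n=2$ it is not a clique of a coherence space or a hypercoherence. For probabilistic
coherence spaces, normed spaces and operator spaces, our point has norm $n|c|$, which exceeds $1$
for large $n$.

For cones, the identity would be a finite sum $\sum_ia_i\tn\varphi_i$ with $a_i$ and $\varphi_i$
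positive. Every extreme ray would then contain some non-zero $a_i$, which is impossible for a
circular cone. For finiteness spaces, the whole web would be finitary in both $A$ and $A^*$, and
hence finite. For dual pairs, the identity would have finite rank. In these last two cases, take
$A$ to be infinite-dimensional.
\end{proof}

\subsection{Discrete, positive and additive models}
\begin{propn}\label{prop-examples}
For every formula $F$, the uniform families $1\to F(X)$ are precisely:
\begin{enumerate}
\item for coherence spaces and hypercoherences, the MIX-nets and zero;
\item for probabilistic coherence spaces, the sums $\sum c_\pi\sem\pi$ over MIX-nets with
$c_\pi\geq0$ and $\sum c_\pi\leq1$;
\item for cones, the non-negative linear combinations of MIX-nets;
\item for finiteness spaces and for dual pairs, all linear combinations of MIX-nets.
\end{enumerate}
In each case the representation is unique.
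\end{propn}
\begin{proof}
All the families listed are clearly uniform. The last two cases are Theorem~\ref{thm-main}(ii). In
the second case, the points of $\bigoplus_\K1$ are the non-negative vectors of sum at most $1$, so
Corollary~\ref{cor-mix} gives $\sum c_\pi\leq1$. In the first case, a clique of $\bigoplus_\K1$ has
at most one element. Fix a switching. By Corollary~\ref{cor-mix}, all the MIX-nets with $c_\pi=1$
have the same $K_\rho(\pi)$, for every block $\rho$. Since $\pi=\bigcup_\rho K_\rho(\pi)$, there is
at most one such MIX-net.
\end{proof}

\subsection{Normed spaces}
In finite-dimensional vector spaces, every linking $\pi$ defines a tensor $\sem\pi_X$, namely a
product of identities. The theorem gives the best constant in every dimension-free inequality that
such tensors express at defect zero.

\begin{thm}
Let $F$ have defect zero, and let $c_\pi$ be scalars indexed by its linkings. As $X$ ranges over
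valuations in finite-dimensional normed spaces,
\[
  \sup_X\ \Bigl\|\sum_\pi c_\pi\sem\pi_X\Bigr\|_{F(X)}=
  \begin{cases}
    \sum_\pi|c_\pi|&\text{if $c_\pi=0$ whenever $\pi$ is not a net,}\\
    \infty&\text{otherwise.}
  \end{cases}
\]
Every uniform family of vectors in the unit balls is such a combination. In particular, the extreme
points of the set of these families are the proof nets, up to scalars of modulus one, provided that
$F$ has a net.
\end{thm}
\begin{proof}
The supremum is at most $1$ just when $\sum c_\pi\sem\pi$ is a uniform family of the model. By
Theorem~\ref{thm-main}(iii), the uniform families are the points of $\bigoplus_{\Net(F)}1$, and the
coproduct of normed spaces is the $\ell_1$ sum. The formula follows by homogeneity.
\end{proof}

\subsection{Operator spaces}\label{s-os}
Operator spaces have been proposed as a model of higher-order quantum computation \cite{LZ}. They
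contain a uniform operation that is not a mixture of proofs. The formula
\[
  (x\multimap x)\multimap(x\multimap x)\multimap(x\multimap x)
\]
has two nets $\pi_0$ and $\pi_1$, one for each order of composition. The \emph{quantum switch}
\cite{CDPV} is the diagonal matrix $\mathrm{diag}(\sem{\pi_0},\sem{\pi_1})$, in which a qubit
controls the choice of proof. Costa \cite{Cos} has shown that, under natural hypotheses, causal
orders cannot be superposed without such a control. We find that control of proofs accounts for all
the uniform operations, at every type of defect zero.

We use the following form of the factorisation theorem for completely bounded maps
\cite[Lemma~4]{Pis}. For $c_1,\dots,c_N\in M_n$, the completely bounded norm of the map
$\ell_\infty^N\to M_n$ given by $e_i\mapsto c_i$ is
\[
  \inf\Bigl\{\ \bigl\|\textstyle\sum_ia_ia_i^*\bigr\|^{1/2}\,
  \bigl\|\textstyle\sum_ib_i^*b_i\bigr\|^{1/2}\ :\ a_i,b_i\in M_n,\ c_i=a_ib_i\ \Bigr\}.
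\]
The infimum is attained, by rescaling and compactness.

\begin{thm}
Let $F$ have defect zero, with nets $\pi_1,\dots,\pi_N$. The uniform families of contractive
matrices $\theta_X\in M_n(F(X))$ are precisely those of the form
\[
  \theta_X=a\cdot\mathrm{diag}\bigl(I_n\tn\sem{\pi_1}_X,\ \dots,\ I_n\tn\sem{\pi_N}_X\bigr)\cdot b,
\]
where $a\in M_{n,nN}$ and $b\in M_{nN,n}$ are scalar contractions that do not depend on $X$.
\end{thm}
\begin{proof}
A contractive element of $M_n(F(X))$ is a complete contraction $M_n^*\to F(X)$. Apply
Theorem~\ref{thm-main}(iii) with $Z=M_n^*$. It identifies the uniform families with the contractive
elements $\sum c_i\tn e_i$ of $M_n(\bigoplus_N1)$, where the corresponding family is
$\sum c_i\tn\sem{\pi_i}$. The coproduct $\bigoplus_N1$ is the operator space dual of
$\ell_\infty^N$, so these elements are the complete contractions $\ell_\infty^N\to M_n$. By the
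factorisation theorem, they are the tuples $c_i=a_ib_i$ for which the row $a=(a_i)$ and the column
$b=(b_i)$ are contractions.
\end{proof}

In words: a uniform operation applies a contraction to an ancilla, runs the proof net named by a
control register, and applies another contraction to the ancilla.

\end{document}
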